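\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\tG}{{\tilde{\mathbf{G}}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\der}{\mathrm{der}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{abs}[thm]{}
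\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Character tables in type $E_6$]{On the character tables of the adjoint and the simply connected groups $E_6(q)$ and ${^2\!E}_6(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the character tables of the groups $E_6(q)$ and ${^2\!E}_6(q)$, of adjoint and of simply connected type, for every prime power~$q$. This includes the finite simple groups of these types, and extends a result of Geck on adjoint groups in characteristic~$2$. The normalising scalars that arise from character sheaves are fixed by congruences modulo $2$ and~$3$, combined with a real structure on class functions defined by the graph automorphism.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $\bG$ be a simple, simply connected group of type $E_6$ over $\overline{\F}_p$, with Frobenius map $F$ relative to $\F_q$. We put $\epsilon=1$ if $F$ is split and $\epsilon=-1$ otherwise. We realise $\bG$ as the derived subgroup of a connected reductive $\F_q$-group $\tG$ with connected centre. Then $\tG^F/Z(\tG)^F$ is the finite group of adjoint type, and $\bG^F/Z(\bG)^F$ is the finite simple group.

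Geck \cite{Ge2}, with an appendix by Hetz, showed how to construct the character table of the adjoint group when $p=2$. For $p>3$ he determined the values on elements whose semisimple part has a centraliser of type $3A_2$. Here we remove both the condition on $p$ and the condition on the isogeny type. As in \cite{Ge2}, we start from the following known data.
\begin{itemize}
\item[(K1)] The conjugacy classes \cite{Miz}, the values of the Deligne--Lusztig characters $R_{\bT,\vartheta}$ (which come from the Green functions \cite{BeSp}, \cite{Mal}), and their decomposition into irreducible characters \cite[4.23]{LuB}.
\item[(K2)] The decomposition of Lusztig induction of unipotent characters \cite[\S 4.6]{GM}.
\item[(K3)] The characteristic functions $\chi_1,\chi_2$ of the two cuspidal unipotent character sheaves on the adjoint group, and their expression in terms of unipotent characters. See \cite[Prop.~5.5, 5.7]{Ge1} and \cite[\S 5]{Ge2} for $p\neq 3$, and \cite{He} for $p=3$.
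\item[(K4)] For $p=2$ only: the values of unipotent characters on unipotent elements in types $D_4$, $D_5$, $E_6$. See \cite[\S 3, \S 6, \S 7]{Ge2}, the work of Hetz quoted there, and \cite{Sp1} for ${^3\!D}_4$.
\end{itemize}

\begin{thm}\label{main}
Let $q$ be any prime power and $\epsilon=\pm 1$. All values of all irreducible characters of $\tG^F$ and of $\bG^F$ are given in terms of {\rm (K1)--(K4)} by explicit formulae which contain no undetermined scalars. For $\tG^F$ these are the formulae in \ref{reduce}, \ref{even} and \ref{odd}. For the characters of $\bG^F$ that do not extend to $\tG^F$ they are those in \ref{phival}, \ref{decomp} and \ref{diff}. In particular, this yields the character tables of the adjoint, the simply connected and the simple groups $E_6(q)$ and ${^2\!E}_6(q)$.
\end{thm}

Lusztig \cite{L92} gave a general strategy for such problems, in which certain scalars attached to character sheaves remain to be found. For $\tG^F$ and odd $p$, the scalars not covered by (K3) are signs attached to Levi subgroups of type $D_4$. For $\bG^F$ there are more serious obstacles. Shoji's theorem \cite{Sh}, which relates character sheaves to irreducible characters, assumes a connected centre. Lusztig's comparison \cite{L90} of twisted induction with induction of character sheaves assumes that $q$ is large. And there are twelve cuspidal character sheaves with non-trivial central character. The only case of $\bG^F$ with non-trivial centre for which we know of a complete table is $3.{^2\!E}_6(2)$, computed by L\"ubeck \cite{Lue}.

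Section~\ref{prelim} treats the generalised Green functions that we need. Their geometric version is known; see \cite{DLM} for type $A$ and L\"ubeck--Shoji \cite{LS} for exceptional types. We check that they agree with twisted induction for all~$q$. Section~\ref{conn} deals with $\tG^F$. In Sections~\ref{real} and~\ref{split} we decompose the class functions on $\bG^F$ under the diagonal automorphisms, as Bonnaf\'e \cite{Bo2} does for special linear and unitary groups. The main point is that, in suitable bases, the relevant matrices of twisted induction have entries in $\Z$ and are known modulo~$3$. Orthogonality then determines them. The use of reality and integrality to fix individual scalars goes back at least to \cite{Ge1}.

As in \cite{Ge2}, the outcome is a construction of the tables; we do not print them. The proofs require no new machine computation.

\section{Preliminaries}\label{prelim}

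In this section $\bH$ is any connected reductive group with Frobenius map $F$ relative to $\F_q$, and $\bH^*$ is a dual group. We put $\cZ(\bH)=Z(\bH)/Z^\circ(\bH)$. An $F$-stable Levi subgroup is called a regular subgroup. We use \cite{LCS} in all characteristics, as justified by \cite{L12}.

\begin{abs}\label{charform}
For $f\in\CF(\bH^F)$ and semisimple $s\in\bH^F$, let $f_s$ be the function $v\mapsto f(sv)$ on the unipotent elements of $C_\bH^\circ(s)^F$, extended by zero. Let $\bL$ be a regular subgroup, $f\in\CF(\bL^F)$, and let $su$ be the Jordan decomposition of an element of $\bH^F$. The character formula \cite[Theorem~3.3.12]{GM} reads
\[
R_\bL^\bH(f)(su)=\sum_{h\in\bH^F,\ s\in{}^h\bL}
\frac{|\bL_h^F|}{|\bL^F|\,|C_\bH^\circ(s)^F|}\,
R_{\bL_h}^{C_\bH^\circ(s)}\bigl(({}^hf)_s\bigr)(u),
\qquad \bL_h:=C^\circ_{{}^h\bL}(s).
\]
\end{abs}

\begin{abs}\label{special}
Let $d\neq p$ be a prime. We call a Levi subgroup $\bL\subseteq\bH$ \emph{$d$-special} if its root system is a sum of copies of $A_{d-1}$, if $|\cZ(\bL)|=d$, and if the centre of each factor $\SL_d$ of the simply connected covering of $\bL_\der$ maps onto $\cZ(\bL)$.

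Assume that $\bL$ is $F$-stable and that $F$ acts trivially on $\cZ(\bL)$. The regular unipotent elements of $\bL^F$ form $d$ classes, which are permuted simply transitively by $\cZ(\bL)$ through diagonal automorphisms. By a \emph{cuspidal function} we mean a class function $y$ on $\bL^F$ which has absolute value $1$ on these classes, vanishes elsewhere, and transforms by a non-trivial character of $\cZ(\bL)$. It is a characteristic function of a clean cuspidal local system \cite[10.3]{LIC}. If $r$ is the semisimple rank of $\bL$, then
\[
\langle y,y\rangle=q^{-r}|Z^\circ(\bL)^F|^{-1}.
\]
For a character $\theta$ of $Z^\circ(\bL)^F$ or of $Z(\bL)^F$, we put $y_\theta(zv)=\theta(z)y(v)$ for $z$ in that group and $v$ unipotent, and $y_\theta=0$ elsewhere. Let $Q^\bH_{\bL,y}$ be the generalised Green function of \cite[8.3]{LCS}, without the sign that comes from the shift in degree; thus $Q^\bL_{\bL,y}=y$.
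\end{abs}

For $t$ in a maximal torus $\bT^*$ of $\bH^*$, we write $W(t)$ for the stabiliser of $t$ in the Weyl group and $W^\circ(t)$ for the Weyl group of $C^\circ_{\bH^*}(t)$.

\begin{lem}\label{dual}
Let $\bL$ be $d$-special and $|\cZ(\bH)|=d$. Let $t\in\bL^*$ be semisimple with $C_{\bL^*}(t)$ disconnected.
\begin{itemize}
\item[(a)] $\bT^*=C^\circ_{\bL^*}(t)$ is a torus, $C_{\bL^*}(t)/\bT^*=\langle c\rangle$ has order $d$, and $Z^\circ(\bL^*)$ is the identity component of the group of fixed points of $c$ on $\bT^*$.
\item[(b)] The conjugates of $\bL^*$ which contain $t$, and in which $t$ has a disconnected centraliser, form one orbit under $C^\circ_{\bH^*}(t)$.
\end{itemize}
\end{lem}

\begin{proof}
Taking commutators with $t$ embeds the component group of $C_{\bL^*}(t)$ into the kernel of the simply connected covering of $\bL^*_\der$. This kernel is dual to $\cZ(\bL)$, so it has order $d$ and projects non-trivially to each simple factor. Hence the image of $t$ in each factor $\mathrm{PGL}_d$ has a disconnected centraliser. As $d$ is prime, this image is regular and its stabiliser in $\fS_d$ is generated by a $d$-cycle. This proves (a).

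By (a), no root of $C^\circ_{\bH^*}(t)$ is trivial on $Z^\circ(\bL^*)$. A generic cocharacter of $Z^\circ(\bL^*)$ therefore defines a $c$-stable positive system for $C^\circ_{\bH^*}(t)$. Since $|W(t):W^\circ(t)|\leq|\cZ(\bH)|=d$, the full stabiliser of this positive system in $W(t)$ is $\langle c\rangle$. So $\bL^*$ can be recovered from a maximal torus and a Borel subgroup of $C^\circ_{\bH^*}(t)$ containing it. All such pairs are conjugate, which gives (b).
\end{proof}

\begin{lem}\label{series}
Let $\cL$ be a Kummer local system on a maximal torus of $\bH$, and let $K$ be a direct sum of character sheaves in the series $\hat\bH_{\cL}$, with an isomorphism $F^*K\cong K$. Then $\chi_K$ is a linear combination of irreducible characters in the geometric series defined by $\cL$.
\end{lem}

\begin{proof}
Let $(\bT,\vartheta)$ correspond to a local system $\cL'$ outside the Weyl group orbit of $\cL$. Up to sign, $R_{\bT,\vartheta}^\bH$ is a characteristic function of the complex $K'$ induced from $\cL'$; this holds for all $q$ by \cite{L90} and \cite[II, Theorem~5.5]{Sh}. We show that the convolution $K*K'$ is zero. Then $\chi_K*R_{\bT,\vartheta}^\bH=0$, so no constituent of $R_{\bT,\vartheta}^\bH$ occurs in $\chi_K$, and the lemma follows.

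Up to shift, each member of $\hat\bH_{\cL}$ is a direct summand of one of the complexes $\bar K_w^{\cL}$ of \cite[\S 12]{LCS}. So we may take $K=\bar K_w^{\cL}$. This is the direct image of a complex on the variety of pairs $(g,\bB_1)$, with $g\in\bH$ and $\bB_1$ a Borel subgroup. For fixed $\bB_1$, that complex restricts to a complex $J$ on $\bH$ which transforms by $\cL$ under right translation by~$\bB_1$.

The stalk of $K*K'$ at $g$ is a cohomology with compact support over the triples $(\bB_1,\bB_2,b)$ with $b\in\bB_2$. On the fibre over $(\bB_1,\bB_2)$ the coefficients are $J_{gb^{-1}}\otimes\cL'_b$. A maximal torus of $\bB_1\cap\bB_2$ acts on this fibre by left translation, and the coefficients transform by the product of $\cL^{-1}$ and a Weyl group conjugate of $\cL'$. This Kummer local system is non-trivial. So the cohomology of every fibre vanishes.
\end{proof}

For large $q$, the next result is a case of \cite[Theorem~1.14]{L90}. The device of varying $\theta$ in its proof goes back to \cite[\S 6]{DL} and \cite{L90}. Related general results, by other methods, appear in the preprints \cite{Cot} and \cite{GRV}, and we make no claim of priority for this proposition.

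\begin{prop}\label{compare}
Let $\bL$ and $y$ be as in \ref{special}. Then $R_{\bL\subseteq\bP}^\bH(y)=Q^\bH_{\bL,y}$ for every $q$ and every parabolic subgroup $\bP$ with Levi complement $\bL$.
\end{prop}

\begin{proof}
We use induction on $\dim\bH$. Both sides are compatible with passing to the quotient by $Z(\bH)\cap Z^\circ(\bL)$. So we may assume that $\bS=Z^\circ(\bL)$ meets $Z(\bH)$ trivially. As $Z(\bH)$ maps onto $\cZ(\bL)$, we then have $|Z(\bH)|=d$. If $\bS$ is split, then $\bP$ is $F$-stable and both sides are the Harish-Chandra induction of $y$. So assume that $\bS$ is not split; then $\bS^F\neq\{1\}$.

For $\theta\in\Irr(\bS^F)$, the function $y_\theta$ is a characteristic function of a cuspidal character sheaf on $\bL$. Let $\Psi_\theta$ be the corresponding characteristic function of the induced complex on $\bH$. It satisfies the formula in \ref{charform}, with generalised Green functions in place of twisted induction \cite[8.5]{LCS}. Non-trivial elements of $\bS$ are not central in $\bH$, so induction gives
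\[
R_{\bL\subseteq\bP}^\bH(y_\theta)-\Psi_\theta=R_{\bL\subseteq\bP}^\bH(y)-Q^\bH_{\bL,y}=:D
\qquad\text{for all }\theta.
\]
By Lemma~\ref{series}, $y_\theta$ lies in the span of one geometric series of $\bL^F$, with label $t_\theta\in\bL^*$. Both kinds of induction preserve series; see \cite[Prop.~3.3.20]{GM} and \cite[4.8]{LCS}. By Lemma~\ref{series} again, $D$ lies in the span of the geometric series of $\bH^F$ with label $t_\theta$, for every $\theta$.

Since $y_\theta$ is not invariant under diagonal automorphisms, $C_{\bL^*}(t_\theta)$ is disconnected. Its central character on $\bS^F$ shows that $t_\theta\in\bL^*_\der$ if and only if $\theta=1$. Let $\theta\neq1$. If $t_\theta$ and $t_1$ were conjugate in $\bH^*$, they would be conjugate under $N_{\bH^*}(\bL^*)$ by Lemma~\ref{dual}(b), which is impossible. Thus $D$ lies in the spans of two different series, and $D=0$.
\end{proof}

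\begin{abs}\label{algo}
We can now apply \cite[\S 9, \S 10, \S 24]{LCS} to twisted induction. First, if $f,f'$ are functions of the form $y_\theta$ on $d$-special subgroups $\bL,\bL'$, then
\[
\langle R_\bL^\bH f,R_{\bL'}^\bH f'\rangle=
|\bL^F|^{-1}\sum_{h\in\bH^F,\ {}^h\bL=\bL'}\langle{}^hf,f'\rangle.\tag{a}
\]
Now fix an $\bH$-class of $d$-special subgroups $\bL$ and the character by which $y$ transforms, and let $\cW=N_\bH(\bL)/\bL$. Throughout the paper we put
\[
x:=\epsilon q.
\]
In all our applications, $F$ acts on the cocharacters of $Z^\circ(\bL)/Z^\circ(\bH)$ as $x\,w_\bL$ with $w_\bL\in\cW$. The map $\bL\mapsto w_\bL$ identifies the $\bH^F$-classes of $F$-stable members of our class with the conjugacy classes of~$\cW$.

The generalised Springer correspondence attaches to the irreducible characters of $\cW$ certain unipotent classes $C$ of $\bH$ with local systems. In our cases these classes are distinct and the local systems have rank one. Let $E_C$ be the character attached to $C$. There are characteristic functions $Y_C$ of the local systems, of absolute value $1$ on $C^F$ and zero elsewhere, and class functions $K_C$ on $\cW$, such that
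\[
R_\bL^\bH(y)=\kappa(\bL,y)\sum_C K_C(w_\bL)\,Y_C,\qquad |\kappa(\bL,y)|=1,\tag{b}
\]
for all $\bL$ and $y$. Here $K_C$ is a combination of the $E_{C'}$ with $C\subseteq\overline{C'}$. Transposing the orthogonality relations for the functions (b) gives
\[
\frac{q^r}{|\cW|}\sum_{w\in\cW}|Z^\circ(\bL_w)^F|\,K_C(w)\overline{K_{C'}(w)}
=\delta_{C,C'}\frac{|\bH^F|}{|C^F|},\tag{c}
\]
where $\bL_w$ corresponds to $w$. These conditions determine each $K_C$ up to a factor of absolute value~$1$, which can be absorbed into $Y_C$.

Table~\ref{tabK} lists the solutions. In each entry, $E_C$ is the last character that appears; see \cite{LSp} and \cite{Sp2} for the correspondence. We write $V$ for the reflection character. In $W(G_2)$, let $a,b$ be the reflections that come from the Levi subgroups $2A_2{+}A_1$ and $A_5$, respectively. The linear characters $\phi',\phi''$ are given by $\phi'(b)=\phi''(a)=1$ and $\phi'(a)=\phi''(b)=-1$, and $V'=\phi'V$. One checks (c) in rank $2$ by using $\det(x-w)=(x^2-xV+\sgn)(w)$, together with $V^2=1+\sgn+V$ in $\fS_3$, and $V^2=1+\sgn+V'$, $VV'=\phi'+\phi''+V$ in $W(G_2)$.

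The tables in \cite{Sp2} leave open an interchange of $V$ and $V'$, which Lusztig \cite{L16} settled for $p>3$. The proof of Proposition~\ref{green3} confirms our choice in all cases where we use it.

The functions (b) may be computed on the simply connected covering of $\bH_\der$, and they are multiplicative on direct products. So in general we take for $K_C$ the product of the entries for the simple factors. A factor contained in $\bL$ contributes $1$, on its regular class. A factor that meets $\bL$ in a torus is the case $e=1$ of the table, and contributes an ordinary Green function.
\end{abs}

\begin{table}[htbp]
\caption{The functions $K_C$}\label{tabK}
\centering\small
$\renewcommand{\arraystretch}{1.2}
\begin{array}{lll}\hline
C & K_C & |\bH^F|/|C^F|\\\hline
\multicolumn{3}{l}{\bH=\SL_{2e}\text{ (either form)},\quad \bL\text{ of type }2A_{e-1},\quad \cW=\fS_2}\\
(2e)&1&q^{2e-1}\\
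(e,e)&x^{e-1}(1+x\,\sgn)&q^{4e-3}(q^2-1)\\\hline
\multicolumn{3}{l}{\bH=\SL_{3e}\text{ (unitary form if }\epsilon=-1),\quad \bL\text{ of type }3A_{e-1},\quad \cW=\fS_3}\\
(3e)&1&q^{3e-1}\\
(2e,e)&x^{e-1}(1+xV)&q^{5e-2}(q-\epsilon)\\
(e,e,e)&x^{3e-3}(1+(x+x^2)V+x^3\sgn)&q^{9e-6}(q^2-1)(q^3-\epsilon)\\\hline
\multicolumn{3}{l}{\bH=\bG,\quad \bL\text{ of type }2A_2,\quad \cW=W(G_2)}\\
E_6&1&q^6\\
E_6(a_1)&x\phi'&q^8\\
E_6(a_3)&x^2(1+xV)&q^{12}\\
A_5&x^2(1+x(\phi'+V)+x^2V')&q^{12}(q^2-1)\\
2A_2{+}A_1&x^6(1+xV+x^2V'+x^3\phi'')&q^{22}(q^2-1)\\
2A_2&x^6\bigl(1+(x+x^5)V+(x^2+x^4)V'&q^{22}(q^2-1)(q^6-1)\\
&\qquad{}+x^3(\phi'+\phi'')+x^6\sgn\bigr)&\\\hline
\end{array}$
\end{table}

\section{Groups of type $E_6$ with connected centre}\label{conn}

Centralisers of semisimple elements are connected both in $\tG$ and in its dual. The Mackey formula holds in $\tG$ and its regular subgroups \cite{BM}, \cite{Tay}. We regard $\chi_1,\chi_2$ as functions on $\tG^F$. They are orthonormal and orthogonal to all uniform functions. They vanish at $su$ unless $C_\tG(s)$ has type $3A_2$ (for $p\neq3$) or $E_6$ (for $p=3$).

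\begin{abs}\label{d4}
Let $\bM\subseteq\tG$ be a regular subgroup with root system $D_4$. There are three $\tG^F$-classes of these, with $|N_\tG(\bM)^F:\bM^F|=6,2,3$; the types of $\bM^F$ are $D_4$, ${^2\!D}_4$, ${^3\!D}_4$. In the span of the unipotent characters of $\bM^F$, the orthogonal complement of the uniform functions is a line. It is spanned by a function $f_\bM$, unique up to sign, which is half a signed sum of four unipotent characters. These four characters are rational-valued and invariant under $N_\tG(\bM)^F$.

By the main theorem of \cite{Sh}, $f_\bM$ is a characteristic function of the cuspidal unipotent character sheaf on $\bM$, which is described in \cite[\S 19]{LCS}. If $p=2$, then $(f_\bM)_s=0$ unless $s\in Z(\bM)$. If $p$ is odd, then $(f_\bM)_s=0$ unless $\bL=C_\bM(s)$ has type $4A_1$. In that case $\bL$ is $2$-special and, as $f_\bM$ is real of norm $1$,
\[
(f_\bM)_s=q^2y\quad\text{for a cuspidal function $y$ with values $0,\pm1$}.
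\]
\end{abs}

\begin{abs}\label{reduce}
Let $\rho\in\Irr(\tG^F)$ lie in the series of $t\in\tG^*$. If $C_{\tG^*}(t)$ has only factors of type $A$, then $\rho$ is uniform and is given by (K1). Otherwise this centraliser is a Levi subgroup of type $D_4$, $D_5$ or $E_6$. Let $\bN\subseteq\tG$ be a dual regular subgroup. Then $\rho=\pm R_\bN^\tG(\hat t\psi)$, where $\psi$ is unipotent and $\hat t$ is the linear character of $\bN^F$ defined by $t$; see \cite[\S 3.3]{GM}.

In the span of the unipotent characters of $\bN^F$, the uniform functions have codimension $1$, $2$ or $5$, respectively. There are $1$, $2$ or $3$ classes of subgroups $\bM\subseteq\bN$ as in \ref{d4}. By the Mackey formula, the functions $R_\bM^\bN f_\bM$ are orthogonal to each other and to all uniform functions, and have squared norm $|N_\bN(\bM)^F:\bM^F|$. For $\bN=\tG$ their supports are disjoint from those of $\chi_1,\chi_2$. So, if $\psi^0$ is the uniform projection of $\psi$, then
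\[
R_\bN^\tG(\hat t\psi)=R_\bN^\tG(\hat t\psi^0)
+\sum_{\bM}\frac{\langle\psi,R_\bM^\bN f_\bM\rangle}{|N_\bN(\bM)^F:\bM^F|}R_\bM^\tG(\hat tf_\bM)
+\sum_{i=1,2}\langle\psi,\chi_i\rangle\,\hat t\chi_i.
\]
Here $\bM$ runs over representatives of the $\bN^F$-classes, and the last sum is present only if $\bN=\tG$. By (K1)--(K3), it remains to evaluate $R_\bM^\tG(\theta f_\bM)$ for linear characters $\theta$ of $\bM^F/\bM_\der^F$.
\end{abs}

\begin{abs}\label{even}
Let $p=2$ and $\bH=C_\tG(s)$. By \ref{charform} and \ref{d4},
\[
R_\bM^\tG(\theta f_\bM)(su)=|\bH^F|^{-1}\sum_{h\in\tG^F,\ s\in Z({}^h\bM)}
\theta(h^{-1}sh)\,R_{{}^h\bM}^\bH({}^hf_\bM)(u).
\]
If the sum is not empty, then $\bH$ has type $D_4$, $D_5$ or $E_6$, and each term is known by (K2) and (K4). This case is essentially contained in \cite{Ge2}.
\end{abs}

For the rest of this section $p$ is odd. Let $X,X',X''$ be unipotent almost characters orthogonal to $\chi_1,\chi_2$ and to all uniform functions, belonging to the families with $a$-invariant $3,7,15$, respectively. Each is half a signed sum of four rational-valued unipotent characters \cite[Chap.~4]{LuB}. We fix the sign of $X$ once and for all.

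\begin{lem}\label{signs}
The signs of the $f_\bM$ can be chosen such that $\langle R_\bM^\tG f_\bM,X\rangle=1$ for all $\bM$. Then $X=\sum_\bM|\bM^F|\,|\tG^F|^{-1}R_\bM^\tG f_\bM$, where $\bM$ runs over all regular subgroups with root system $D_4$.
\end{lem}

\begin{proof}
By \ref{reduce}, the three functions $R_\bM^\tG f_\bM$ form an orthogonal basis of the span of $X,X',X''$. Their coordinates are integers, because $2f_\bM$ is a generalised character. Their squared norms are $6,2,3$. Alvis--Curtis duality fixes each of them up to sign, and interchanges $X$ and $X''$ up to sign. So the coefficients of $X$ and $X''$ have the same absolute value, which must be $1$. The formula is the expansion of $X$ in this orthogonal basis.
\end{proof}

We adopt these signs, which can be read off from (K2). By the list of centralisers in \cite{Miz}, $\bH=C_\tG(s)$ has a Levi subgroup $\bL$ of type $4A_1$ precisely when $\bH$ has type
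\[
4A_1,\qquad A_3{+}2A_1\qquad\text{or}\qquad A_5{+}A_1.
\]
These subgroups $\bL$ form one $\bH$-class, with $\cW=\fS_1,\fS_2,\fS_3$, respectively. In the last case the factor $A_5$ is of unitary type if and only if $\epsilon=-1$. Each $\bL$ equals $C_\bM(s)$ for a unique Levi subgroup $\bM$ of type $D_4$, namely $\bM=C_\tG(Z^\circ(\bL))$. For each class $C$ in \ref{algo}, the set $C^F$ consists of two $\bH^F$-classes.

\begin{thm}\label{odd}
Let $p$ be odd, $s\in\tG^F$ semisimple and $\bH=C_\tG(s)$. Then $R_\bM^\tG(\theta f_\bM)(su)=0$, unless $\bH$ is of one of the three types above and $u$ lies in one of the classes $C$. In that case the two $\bH^F$-classes in $C^F$ can be labelled by signs $Y_C(u)=\pm1$, independently of $\bM$ and $\theta$, such that
\[
R_\bM^\tG(\theta f_\bM)(su)=q^2\,Y_C(u)\sum_h\frac{|\bL_h^F|}{|\bM^F|\,|\bH^F|}\,
\theta(h^{-1}sh)\,K_C(w_{\bL_h}).
\]
The sum is over all $h\in\tG^F$ such that $s\in{}^h\bM$ and $\bL_h=C_{{}^h\bM}(s)$ has type $4A_1$.
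\end{thm}

\begin{proof}
The vanishing follows from \ref{charform}, \ref{d4} and \ref{algo}(b). For an $F$-stable $\bL=C_\bM(s)$ of type $4A_1$, write $(f_\bM)_s=q^2y_\bL$. It suffices to show that $\kappa(\bL,y_\bL)$ does not depend on $\bL$. For then it can be absorbed into the $Y_C$, which become real. We may assume that $\bH$ is not of type $4A_1$.

Let $u_0,u_0'$ represent the two regular unipotent classes of $\bH^F$. Normalise the function $Y=Y_C$ for the regular class by $Y(u_0)=1$. Then $\kappa(\bL,y_\bL)=R_\bL^\bH(y_\bL)(u_0)=\pm1$. Lemma~\ref{signs} and \ref{charform} give
\[
X(su_0)=q^2\sum_\bL\frac{|\bL^F|}{|\bH^F|}\,\kappa(\bL,y_\bL),
\qquad\text{where}\quad\sum_\bL\frac{|\bL^F|}{|\bH^F|}=1.
\]
So it is enough to show that $X(su_0)$ is an odd integer divisible by $q^2$. Let $\rho$ be a unipotent character occurring in $X$. Then
\[
2\rho=\pm R_{\phi_{30,3}}\pm R_{\phi_{15,4}}\pm R_{\phi_{15,5}}\pm X,
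\]
where $R_\phi$ is the uniform almost character attached to a character $\phi$ of the Weyl group $W$ of $\bG$.

\emph{Parity.} Choose an $F$-stable Borel subgroup of $\bH$, with unipotent radical $\bU$, and an $F$-stable maximal torus in it. Then $F$ acts on the root lattice as $xn$, where $n\in W$ normalises the Weyl group $W_\bH$ of $\bH$. Since $\epsilon n$ permutes the simple roots of $\bH$, whose span has codimension at most $1$, we have $n^2=1$. All Green functions of $\bH^F$ take the value $1$ at $u_0$. So \ref{charform} gives
\[
R_\phi(su_0)=\pm|W_\bH|^{-1}\sum_{w\in W_\bH}\phi(wn)
\equiv\langle\phi,\mathrm{Ind}_{W_\bH}^W1\rangle\pmod 2.
\]
For $\phi=\phi_{30,3},\phi_{15,4},\phi_{15,5}$, these multiplicities are $1,2,0$ in type $A_3{+}2A_1$ and $0,1,0$ in type $A_5{+}A_1$. (To check this, let $\varrho$ be the reflection character of $W$. Then $\phi_{15,5}=\Lambda^2\varrho$ and $\phi_{30,3}=S^3\varrho-S^2\varrho-\varrho+1$, and $\phi_{15,4}+S^2\varrho$ is the permutation character on the $36$ reflections.) Hence $X(su_0)$ is an odd integer.

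\emph{Divisibility.} Uniform functions agree at $su_0$ and $su_0'$, while $X$ changes sign. So $\rho(su_0)-\rho(su_0')=\pm X(su_0)$. Let $\bU'\subseteq\bU$ be the product of the non-simple root subgroups. Then $\bU^F/\bU'^F=\prod_O\F_{q^{|O|}}$, where $O$ runs over the $F$-orbits of simple roots of $\bH$. An element $v\in\bU^F$ is regular if and only if all its coordinates $v_O$ are non-zero.

The standard Levi subgroup $\bL_0$ of type $4A_1$ is $F$-stable, and a regular $v$ lies in only one parabolic subgroup of each type. Computing $Y$ by Harish-Chandra induction from $\bL_0$, we find that $Y(v)$ is, up to a fixed sign, the product of the quadratic characters of the $v_O$ with $O$ belonging to $\bL_0$. The product of the corresponding Gauss sums has square $\pm q^4$. Hence the restriction of $Y$ to $\bU^F$ is a combination of linear characters, with coefficients equal to $q^2|\bU^F:\bU'^F|^{-1}$ times algebraic integers. On the other hand, $v\mapsto\rho(sv)$ is a combination of characters of $\bU^F$ with algebraic integer coefficients. Therefore
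\[
\sum_{v\in\bU^F}\rho(sv)Y(v)=\pm\tfrac12|\bU'^F|\prod_O(q^{|O|}-1)\cdot X(su_0)
\]
is divisible by $q^2|\bU'^F|$. So $q^2$ divides $X(su_0)$.
\end{proof}

\begin{rem}
The sign $Y_C(u)$ of a given element $g=su$ can be found as follows. We have $X(g)=q^2Y_C(u)\langle K_C,1\rangle$, and $\langle K_C,1\rangle$ is a power of $x$. So the two possible values of $\rho(g)$, for $\rho$ as above, have different parity. Now $\rho(g)\equiv\rho(g')\bmod 2$, where $g'$ is the part of $g$ of odd order. Semisimple elements with the three centraliser types above have even order, so $X(g')=0$ and $\rho(g')$ is given by (K1).
\end{rem}

This proves Theorem~\ref{main} for $\tG^F$. If $x\not\equiv1\bmod3$, then $\tG^F=\bG^F\times Z(\tG)^F$ and nothing remains to be done.

\section{A real structure for the simply connected group}\label{real}

From now on let $x\equiv1\bmod3$. Then $Z=Z(\bG)$ has order $3$ and $F$ acts trivially on it. Let $\omega$ be either of the primitive complex cube roots of unity, and let $\mu_n$ be the group of $n$th roots of unity. Congruences modulo $1-\omega$ are taken in the ring of algebraic integers. The letter $\bL$ now denotes a Levi subgroup of $\bG$ of type $2A_2$. These subgroups are $3$-special, and a Levi subgroup of $\bG$ has a disconnected centre if and only if it contains one of them.

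\begin{abs}\label{triples}
Let $\bH\subseteq\bG$ be an $F$-stable connected reductive subgroup of maximal rank. The quotient of $(\bH/Z)^F$ by the image of $\bH^F$ is canonically isomorphic to $Z$. So a fixed generator of $Z$ defines an operator $\delta$ on $\CF(\bH^F)$, which commutes with twisted induction. Let $\CF^\omega(\bH^F)$ be its $\omega$-eigenspace.

A \emph{triple} is a $\delta$-orbit $\{\rho_i=\delta^i\rho_0\}$ of length $3$ in $\pm\Irr(\bH^F)$. We put
\[
\tilde\rho=\rho_0+\rho_1+\rho_2,\qquad \rho^\omega=\rho_0+\omega^{-1}\rho_1+\omega^{-2}\rho_2.
\]
The functions $\rho^\omega$, one for each triple up to sign, form an orthogonal basis of $\CF^\omega(\bH^F)$, and
\[
\rho_i=\tfrac13\bigl(\tilde\rho+\omega^i\rho^\omega+\bar\omega^i\rho^{\bar\omega}\bigr).\tag{a}
\]
For $\bH=\bG$, the $\delta$-invariant irreducible characters and the sums $\pm\tilde\rho$ are restrictions of irreducible characters of $\tG^F$, so they are known by Section~\ref{conn}. As $\omega$ is arbitrary, it remains to find the functions $\rho^\omega$.
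\end{abs}

\begin{abs}\label{star}
Let $\gamma$ be the graph automorphism of $\bG$ which commutes with $F$. It inverts $Z$. Let $\bT\subseteq\bH$ be an $F$-stable maximal torus. The elements $g\in\bG$ for which $\mathrm{ad}(g)\circ\gamma$ inverts $\bT$ form an $F$-stable coset of $\bT$. By Lang's theorem we can take $g\in\bG^F$. The resulting automorphism $\iota$ of $\bG$ stabilises $\bH$. The same argument inside $\bH$ shows that, up to conjugation by $\bH^F$, it does not depend on $\bT$ or $g$. So we can define
\[
f^\star:=\overline{f\circ\iota}\qquad\text{for }f\in\CF(\bH^F).
\]
This antilinear involution permutes $\Irr(\bH^F)$ and fixes every $R_{\bT,\vartheta}^\bH$. It satisfies $(\delta f)^\star=\delta^{-1}f^\star$, so it preserves $\CF^\omega(\bH^F)$. For the same reason, a $\star$-stable triple has exactly one $\star$-fixed member. \emph{We always call this member $\rho_0$.} Then $\rho^\omega$ is $\star$-fixed.

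For $\bH=\bL$, the automorphism $\iota$ likewise fixes exactly one of the three regular unipotent classes of $\bL^F$. Let $y_\bL\in\CF^\omega(\bL^F)$ be the cuspidal function with value $1$ on that class. It is $\star$-fixed, its non-zero values lie in $\mu_3$, and ${}^hy_\bL=y_{{}^h\bL}$ for $h\in\bG^F$. For $\theta\in\Irr(Z(\bL)^F)$ we define
\[
\Phi_{\bL,\theta}:=q^2R_\bL^\bG(y_{\bL,\theta}).
\]
By Proposition~\ref{compare} and \ref{charform}, neither $\Phi_{\bL,\theta}$ nor $R_\bL^\bH(y_\bL)$ depends on a parabolic subgroup. Hence both are $\star$-fixed.
\end{abs}

\begin{lem}\label{levi}
For each $\theta\in\Irr(Z(\bL)^F)$ there is, up to sign, a unique triple $\{\psi_i\}$ of $\bL^F$ with central character $\theta$. With the right sign, $\tilde\psi=R_{\bT,\vartheta}^\bL$, where $(\bT,\vartheta)$ is dual to a pair $(\bT^*,t)$ as in Lemma~\ref{dual}(a), and $\psi^\omega=q^2y_{\bL,\theta}$.
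\end{lem}

\begin{proof}
Suppose that $g\in\bL^F$ is not the product of a central element and a regular unipotent element. Then $g$ lies in a proper Levi subgroup of $\bL$, whose centre is connected. So $Z\subseteq C_\bL^\circ(g)$, and the class of $g$ is $\delta$-stable. It follows that the $y_{\bL,\theta}$ form a basis of $\CF^\omega(\bL^F)$. Their central characters are distinct. This gives the first assertion and shows that $\psi^\omega=\beta y_{\bL,\theta}$ for a scalar $\beta$.

A triple lies in the series of an element $t$ with $C_{\bL^*}(t)$ disconnected. By Lemma~\ref{dual}(a), this rational series consists of the three constituents of a single $R_{\bT,\vartheta}^\bL$. In particular, the triple is $\star$-stable and $\beta$ is real. Comparing norms gives $\beta=\pm q^2$. Finally, $\psi^\omega\equiv\tilde\psi\bmod(1-\omega)$, and $R_{\bT,\vartheta}^\bL$ has value $1$ on regular unipotent elements. So $\beta=q^2$.
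\end{proof}

\begin{prop}\label{green3}
Let $s\in\bG^F$ be semisimple and $\bH=C_\bG(s)$. Fix an $F$-stable $\bH$-class of subgroups $\bL\subseteq\bH$. Each function $Y_C$ in \ref{algo} has a unique normalisation which is $\star$-fixed and takes values in $\mu_3$ on $C^F$. With this normalisation,
\[
R_\bL^\bH(y_\bL)=\sum_CK_C(w_\bL)\,Y_C\qquad\text{for every $F$-stable $\bL$ in the class}.
\]
\end{prop}

\begin{proof}
Two such normalisations differ by a real cube root of unity, so they are equal. Let $\bT\subseteq\bL$ be a torus as in Lemma~\ref{levi}, with Green function $Q_\bT^\bH$. Twisted induction preserves generalised characters, so that lemma gives
\[
q^2R_\bL^\bH(y_\bL)(u)\equiv Q_\bT^\bH(u)\pmod{1-\omega}\qquad\text{for unipotent }u\in\bH^F.\tag{$*$}
\]
Suppose that $K_C(w_\bL)\neq0$. By \ref{algo}(b), the function $\kappa(\bL,y_\bL)Y_C$ is $\star$-fixed and has values in $\Q(\omega)$. The ratio of any two of its values on $C^F$ lies in $\mu_6$, because the relevant component groups are abelian of exponent dividing~$6$. So each such value $\beta$ satisfies $|\beta|=1$ and $\beta/\bar\beta\in\mu_6$. It is therefore a root of unity in $\Q(\omega)$, that is, $\beta\in\mu_6$.

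On the regular class we have $K_C=1$ and $Q_\bT^\bH=1$, so $(*)$ shows that $\beta\in\mu_3$. By uniqueness, $\kappa(\bL,y_\bL)$ does not depend on $\bL$, and we absorb it into the $Y_C$. It remains to show that the values of the other $Y_C$ lie in $\mu_3$. By the last paragraph of \ref{algo}, we only have to consider the class $(3,3)$ of $\SL_6$ and the five non-regular classes of $\bG$.

First let $C$ be $(3,3)$ or $2A_2$. Then $C$ contains the regular unipotent elements of $\bL$, and its local system has order $3$. Take $\bL$ in an $F$-stable parabolic subgroup $\bP=\bL\bU_\bP$. Then $K_C(w_\bL)>0$, so by Frobenius reciprocity
\[
0<\langle R_\bL^\bH(y_\bL),Y_C\rangle=|\bP^F|^{-1}\sum y_\bL(v)\overline{Y_C(vn)}.
\]
The sum is over regular unipotent $v\in\bL^F$ and $n\in\bU_\bP^F$ with $vn\in C$. Conjugation by a cocharacter of $Z^\circ(\bL)$ which contracts $\bU_\bP$ gives a morphism $\mathbb{A}^1\to C$, defined over $\F_q$, with $0\mapsto v$ and $1\mapsto vn$. As $p\neq3$, a local system of order $3$ on $\mathbb{A}^1$ is geometrically constant. Hence $Y_C(vn)=Y_C(v)$. The number $y_\bL(v)\overline{Y_C(v)}$ is independent of $v$, since both functions are $\omega$-eigenvectors of $\delta$. So this number is $1$, as required.

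Now let $\bH=\bG$ and consider the other four classes. We represent $1,a,b\in\cW$ by elements $w\in W$ that permute the simple roots of $\bL$; they have type $\emptyset$, $A_1$, $3A_1$. Let $\bT\subseteq\bL$ be such that $F$ acts on the cocharacters of $\bT$ as $xw$; then $w_\bL=w$. Consider the elements of $\bT^*$ on which all simple roots of $\bL^*$ take a fixed value of order $3$. They form a coset of the torus $Z(\bL^*)$, and this coset is $F$-stable because $x\equiv1\bmod3$. A rational point $t$ of it has a disconnected centraliser in $\bL^*$, so $(*)$ applies to $\bT$.

The values $Q_\bT^\bG(u)$ are polynomials in $x$; see \cite{BeSp}, \cite{Mal}. At $x=1$ we have the following numbers, where the double signs refer to the two $\tG^F$-classes in $E_6(a_3)$.
\[
\begin{array}{l|ccc|ccc}
&\multicolumn{3}{c|}{Q_\bT^\bG(u)}&\multicolumn{3}{c}{K_C(w)}\\
C&1&a&b&1&a&b\\\hline
E_6(a_1)&7&5&1&1&-1&1\\
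E_6(a_3)&57\pm21&25\pm9&1\mp3&3&1&1\\
A_5&72&30&2&6&0&2\\
2A_2{+}A_1&720&140&12&6&2&0
\end{array}
\]
(The first two rows on the left are values of $1+\phi_{6,1}$ and of $1+\phi_{6,1}+\phi_{20,2}+\phi_{30,3}\pm(\phi_{6,1}+\phi_{15,5})$. The last two are values of the permutation characters on the cosets of the parabolic subgroups of type $A_5$ and $2A_2{+}A_1$.) The two halves of the table agree modulo $3$, and no row vanishes modulo $3$. So $(*)$ gives $Y_C(u)\in\mu_3$ for all $u\in C^F$.

Finally, if $V$ and $V'$ were interchanged in the generalised Springer correspondence, then \ref{algo}(c) would give $K_{E_6(a_3)}=x^2\phi'(1+xV)$. This function has opposite values at $a$ and $b$, contrary to $(*)$. So Table~\ref{tabK} is correct.
\end{proof}

\begin{abs}\label{phival}
With $\bH=C_\bG(s)$, the character formula now reads
\[
\Phi_{\bL,\theta}(su)=\frac{q^2}{|\bH^F|}\sum_{h\in\bG^F,\ s\in Z({}^h\bL)}
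\theta(h^{-1}sh)\sum_CK_C(w_{{}^h\bL})\,Y_C(u),
\]
where the inner sum refers to the $\bH$-class of ${}^h\bL$. It can be non-zero only if $\bH$ has type
\[
2A_2,\quad 2A_2{+}A_1,\quad A_5,\quad A_5{+}A_1,\quad 3A_2\quad\text{or}\quad E_6.
\]
These are exactly the centralisers with $Z\not\subseteq Z^\circ(\bH)$. There are three $\bH$-classes of subgroups $\bL$ in type $3A_2$, and one in the other types. For $u\in C^F$, the $\tG^F$-class of $su$ splits into three $\bG^F$-classes, which are labelled by $Y_C(u)\in\mu_3$. If the $\bH^F$-class of $u$ is $\iota$-stable, then its label is~$1$.

Only the regular class in type $3A_2$ carries more than one function $Y_C$. It has nine rational classes, permuted simply transitively by $Z(\bH)$, which is inverted by $\iota$. So exactly one of them is $\iota$-stable. All three functions equal $1$ there, and this determines them. If $u$ lies in that class, then $u$ is $\bH^F$-conjugate to $u^{-1}$, so $\gamma(su)$ is $\bG^F$-conjugate to $(su)^{-1}$. Unipotent characters are $\gamma$-invariant \cite[Theorem~4.5.11]{GM}, so $\chi_1(su)$ is real. Thus $su$ maps to the class denoted by $C_1$ in \cite[\S 5]{Ge2}.
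\end{abs}

\begin{abs}\label{cusp}
Let $\Sigma_1$ be the unipotent class $E_6(a_3)$ of $\bG$. If $p=2$, let $\Sigma_2$ be the regular unipotent class. If $p$ is odd, let $\Sigma_2$ be the class of elements $su$, where $s$ is an involution with centraliser of type $A_5{+}A_1$ and $u$ is regular unipotent in $C_\bG(s)$. Put $n_1=6$ and $n_2=3$. Then $|\Sigma_j^F|=q^{-2n_j}|\bG^F|$, and the component group of the centraliser of an element of $\Sigma_j$ is $Z\times\Z/2\Z$.

So $\Sigma_j^F$ consists of two $\tG^F$-classes. Let $\nu_j$ be $1$ on one of them and $-1$ on the other. Both classes are $\gamma$-stable. Indeed, they are separated by unipotent characters if $j=1$ (by the Green functions above) or if $p$ is odd (by $X$). In the remaining case, $\gamma$ fixes a regular unipotent element of $\bG^F$.

For $\xi\in\Irr(Z)$ define a class function, zero outside $Z\Sigma_j^F$, by
\[
\eta_{j,\xi}(zsu)=q^{n_j}\xi(z)\,\nu_j(su)\,Y_C(u)\qquad(z\in Z,\ su\in\Sigma_j^F).
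\]
Here $C$ is the class of $u$ in $C_\bG(s)$. These six functions are $\star$-fixed and pairwise orthogonal, and have squared norm $3$.
\end{abs}

\begin{lem}\label{complement}
A function in $\CF^\omega(\bG^F)$ which is orthogonal to all $\Phi_{\bL,\theta}$ is a linear combination of the $\eta_{j,\xi}$.
\end{lem}

\begin{proof}
Let $f$ be such a function, $s\in\bG^F$ semisimple and $\bH=C_\bG(s)$. Then $f_s$ is a combination of characteristic functions of local systems on unipotent classes of $\bH$ on which $Z$ acts by a fixed non-trivial character. So $f_s=0$ unless $\bH$ is in the list of \ref{phival}. For $\bL\subseteq\bH$, orthogonality to $\sum_\theta\theta(s)^{-1}\Phi_{\bL,\theta}$ means that $f_s$ is orthogonal to $R_\bL^\bH(y_\bL)$. Hence $f_s$ is orthogonal to all $Y_C$.

It remains to list the local systems outside the blocks attached to type $2A_2$. If $\bH$ has type $A$, the blocks correspond to the characters of $\cZ(\bH)$ \cite[10.3]{LIC}. The only further block is then the cuspidal one on the regular class of $A_5{+}A_1$, with a character of order $6$. If $\bH=\bG$, there is one further local system on $E_6(a_3)$ and, for $p=2$, one on the regular class; see \cite[15.1]{LIC} and \cite{Sp2}. These are the local systems described in \ref{cusp}.
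\end{proof}

\section{The characters that do not extend to $\tG^F$}\label{split}

\begin{abs}\label{param}
Triples of $\bG^F$ occur in the rational series of those $t\in\bG^{*F}$ for which $C_{\bG^*}(t)$ is disconnected. Fix such a $t$. By \cite[\S 3]{Bo1}, $W(t)=W^\circ(t)\rtimes\langle c\rangle$, where $c$ is a rotation of order $3$ of the extended Dynkin diagram, and $W^\circ(t)$ belongs to a proper $c$-stable subdiagram. Put $W_t=C_{W^\circ(t)}(c)$. The possibilities are:
\[
\begin{array}{c|ccccc}
W^\circ(t)&\emptyset&A_1\text{ or }3A_1&4A_1&3A_2&D_4\\\hline
W_t&1&\fS_2&\fS_2\times\fS_2&\fS_3&W(G_2)
\end{array}
\]
For a maximally split torus of $C^\circ_{\bG^*}(t)$, the map $F$ fixes $c$ and induces a diagram automorphism of $W^\circ(t)$. After twisting by the longest element in type $3A_2$ if necessary, we may therefore assume that $F$ acts on $W(t)$ as a power of~$c$.

For $w\in W_t$, let $\bT_w^*\subseteq C^\circ_{\bG^*}(t)$ be obtained by twisting with $w$. Let $\bL_w^*$ be the centraliser of the identity component of the fixed points of $c$ on $\bT_w^*$. It is a regular subgroup of type $2A_2$. Let $(\bL_w,\bT_w,\vartheta_w)$ be dual to $(\bL_w^*,\bT_w^*,t)$, and put
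\[
R_w=R^\bG_{\bT_w,\vartheta_w},\qquad
\Phi_w=\Phi_{\bL_w,\theta_w}\quad\text{where }\theta_w=\vartheta_w|_{Z(\bL_w)^F}.
\]
By Lemmas~\ref{levi} and~\ref{dual}(b) and Lang's theorem, the $\Phi_w$ are precisely the functions $\Phi_{\bL,\theta}$ in the span of the series of $t$. The other $\Phi_{\bL,\theta}$ are orthogonal to this series. We claim that
\[
\langle\Phi_w,\Phi_{w'}\rangle=3\,|\{v\in W_t\mid vwv^{-1}=w'\}|.\tag{a}
\]
By \ref{algo}(a), the left side is $3|\bL_w^F|^{-1}$ times the number of elements of $\bG^F$ that conjugate $(\bL_w,\theta_w)$ to $(\bL_{w'},\theta_{w'})$. By Lemma~\ref{levi}, $\theta_w$ determines the $\bL_w^F$-class of $(\bT_w,\vartheta_w)$, and this pair has a stabiliser of order $3|\bT_w^F|$ in $\bL_w^F$. So the left side counts the elements of $W(t)$ which $F$-conjugate $w$ to $w'$ and normalise $\langle c\rangle$. That normaliser is $W_t\times\langle c\rangle$, on which $F$ acts trivially. This proves (a).
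\end{abs}

\begin{abs}\label{labels}
By the Jordan decomposition \cite[Theorem~2.6.22]{GM}, the triples $\{\rho_{\lambda,i}\}$ in the series of $t$ correspond, up to sign, to the $c$-invariant unipotent characters $\lambda$ of $C^\circ_{\bG^*}(t)^F$. Up to a common sign, $\rho_{\lambda,i}$ and $\lambda$ have the same multiplicities in corresponding Deligne--Lusztig characters. In types $A$, $D_4$ and ${^3\!D}_4$, these multiplicities determine $\lambda$. So every triple is $\star$-stable.

We now define a class function $m_\lambda$ on $W_t$, and fix the sign of the triple, in such a way that
\[
\langle R_w,\rho_{\lambda,i}\rangle\equiv m_\lambda(w)\pmod3\qquad\text{for all }w\in W_t.\tag{a}
\]
Suppose that $W^\circ(t)$ has type $A$. Then the multiplicity is $\pm\tilde\phi(wF)$, where $\tilde\phi$ is the rational extension of a $c$-invariant $\phi\in\Irr(W^\circ(t))$, and $\tilde\phi(wF)\equiv\phi(w)\bmod 3$. On three factors permuted by $c$, the character $\phi$ has the form $E\boxtimes E\boxtimes E$, and $E(w)^3\equiv E(w)\bmod 3$. Replacing $E\boxtimes E\boxtimes E$ by $E$ defines $m_\lambda$. Thus $m_\lambda$ runs through $\Irr(W_t)$.

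In type $D_4$ there are eight characters $\lambda$. Let $a,b$ now denote the generators of $W_t$ given by the central node and by the three outer nodes. Let $w_0$ be the longest element and $\tau$ an element of order $3$. The multiplicities (see \cite{LuB}, \cite{Sp1}) are as follows; the last four columns of each block belong to the family with four members.
\[
\small\setlength{\arraycolsep}{3pt}
\begin{array}{c|rrrrrrrr|rrrrrrrr}
&\multicolumn{8}{c|}{D_4(q)}&\multicolumn{8}{c}{{^3\!D}_4(q)}\\\hline
1&1&4&4&1&8&2&6&0&1&1&1&1&2&2&0&0\\
a&1&2&-2&-1&0&0&0&0&1&-1&1&-1&0&0&0&0\\
b&1&-2&2&-1&0&0&0&0&1&1&-1&-1&0&0&0&0\\
w_0&1&-4&-4&1&0&-6&-2&-8&1&-1&-1&1&0&0&-2&-2
\end{array}
\]
Twice the multiplicity is the value at $wF$ of a rational generalised character of $W^\circ(t)\rtimes\langle F\rangle$. So the rows for $\tau$ and $w_0\tau$ are congruent modulo $3$ to those for $1$ and $w_0$. Hence, in both cases, (a) holds with the following functions.
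\[
\begin{array}{c|rrrrrrrr}
&m_1&m_2&m_3&m_4&m_5&m_6&m_7&m_8\\\hline
1&1&1&1&1&2&2&0&0\\
\tau&1&1&1&1&-1&-1&0&0\\
a&1&-1&1&-1&0&0&0&0\\
b&1&1&-1&-1&0&0&0&0\\
w_0\tau&1&-1&-1&1&0&0&1&1\\
w_0&1&-1&-1&1&0&0&-2&-2
\end{array}
\]
Thus $m_1,\ldots,m_4$ are the linear characters of $W_t$, while $m_5=m_6=\frac12(V+V')$ and $m_7=m_8=\frac12(V-V')$. We call $\{5,6\}$ and $\{7,8\}$ the \emph{exceptional pairs}.
\end{abs}

\begin{thm}\label{decomp}
For all $w\in W_t$ we have $\Phi_w=\sum_\lambda m_\lambda(w)\rho_\lambda^\omega$. Consequently,
\[
\rho_\lambda^\omega=\frac1{|W_t|}\sum_{w\in W_t}m_\lambda(w)\Phi_w
\]
unless $\lambda$ belongs to an exceptional pair. For such a pair $\{\lambda,\lambda'\}$ we have
\[
\rho_\lambda^\omega+\rho_{\lambda'}^\omega=\frac16\sum_{w\in W_t}m_\lambda(w)\Phi_w.
\]
\end{thm}

\begin{proof}
Write $\Phi_w=\sum_\lambda k_\lambda(w)\rho_\lambda^\omega$, so that $k_\lambda(w)=\langle\Phi_w,\rho_{\lambda,0}\rangle$. By Lemma~\ref{levi},
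\[
\Phi_w=\sum_i\omega^{-i}R_{\bL_w}^\bG(\psi_i)\qquad\text{and}\qquad R_w=\sum_iR_{\bL_w}^\bG(\psi_i).
\]
So $k_\lambda(w)$ lies in $\Z[\omega]$ and is congruent to $m_\lambda(w)$ modulo $1-\omega$. It is also real, because $\Phi_w$ and $\rho_{\lambda,0}$ are $\star$-fixed. Hence the vectors $k(w)=(k_\lambda(w))_\lambda$ have entries in $\Z$, and $k(w)\equiv m(w)\bmod3$. By \ref{param}(a), they have the same inner products as the vectors $m(w)$.

If all entries of $m(w)$ are $0$ or $\pm1$, then $m(w)$ is the unique shortest vector in its residue class modulo $3$, and so $k(w)=m(w)$. This leaves $w=1$ in $\fS_3$, and $w=1,w_0$ in $W(G_2)$. In $\fS_3$, orthogonality to the other two rows gives $k(1)=\pm m(1)$, and the congruence fixes the sign.

In $W(G_2)$, the vector $k(1)$ has squared length $12$ and its first six entries are non-zero. Its last two entries are multiples of $3$, so they vanish. Orthogonality to the rows for $a$, $b$, $w_0\tau$ shows that its first four entries are equal, hence equal to $1$. The fifth and sixth entries must then be $2$. The same argument, with the rows for $a$, $b$, $\tau$, gives $k(w_0)=m(w_0)$. The last two formulae follow from the orthogonality relations for $W_t$.
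\end{proof}

It remains to separate the two members of an exceptional pair. This is where the cuspidal character sheaves with non-trivial central character enter.

\begin{thm}\label{diff}
Let $\{\lambda,\lambda'\}$ be an exceptional pair, and let $\xi\in\Irr(Z)$ be the central character of the series of $t$. Put $\Delta=\rho_\lambda^\omega-\rho_{\lambda'}^\omega$ and $\tilde\Delta=\tilde\rho_\lambda-\tilde\rho_{\lambda'}$. Then $\Delta$ vanishes outside $Z\Sigma_1^F\cup Z\Sigma_2^F$. For $su\in\Sigma_j^F$, the value $\tilde\Delta(su)$ is a rational integer prime to $3$, and
\[
\Delta(zsu)=\xi(z)\left(\frac{\tilde\Delta(su)}{3}\right)x^{n_j}\,Y_C(u)\qquad(z\in Z),
\]
where the bracket is the Legendre symbol.
\end{thm}

\begin{proof}
By Theorem~\ref{decomp}, $\Delta$ is orthogonal to all $\Phi_{\bL,\theta}$. It has central character $\xi$, so Lemma~\ref{complement} gives
\[
\Delta=\alpha_1\eta_{1,\xi}+\alpha_2\eta_{2,\xi}.
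\]
All three functions are $\star$-fixed, so $\alpha_1,\alpha_2$ are real. Comparing norms gives $\alpha_1^2+\alpha_2^2=2$.

The centre of $C^\circ_{\bG^*}(t)$ is a torus on which $1+c+c^2$ acts trivially. As $c$ fixes $t$, we get $t^3=1$. So the Deligne--Lusztig characters in this series have values in $\Q(\omega)$. A Galois automorphism which fixes $\omega$ therefore stabilises each triple. It commutes with $\star$, so it fixes $\rho_{\lambda,0}$ and $\rho_{\lambda',0}$. Thus $\Delta$ and $\tilde\Delta$ have values in $\Z[\omega]$, and $\alpha_jq^{n_j}\in\Z$.

We claim that $\alpha_1,\alpha_2\in\Z$. If $p=2$, this holds because a sum of two squares of integers is divisible by $4$ only if both are even. Let $p$ be odd, and let $1_{\mathrm{uni}}$ be the indicator function of the unipotent elements. Then $|\bG^F|_{p'}1_{\mathrm{uni}}$ is a generalised character, namely the Alvis--Curtis dual of the regular character. Since $Z\Sigma_2$ contains no unipotent elements,
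\[
|\bG^F|_{p'}\,\alpha_1^2=\langle|\bG^F|_{p'}1_{\mathrm{uni}}\cdot\Delta,\Delta\rangle\in\Z[\omega].
\]
The denominator of $\alpha_1$ is a power of $p$, so $\alpha_1\in\Z$. Then $\alpha_2\in\Z$ as well.

It follows that $\alpha_j=\pm1$, so $\Delta(su)=\pm x^{n_j}Y_C(u)$ on $\Sigma_j^F$. The function $\tilde\Delta$ is $\star$-fixed and $\tG^F$-invariant, and the $\tG^F$-class of $su$ is $\gamma$-stable by \ref{cusp}. So $\tilde\Delta(su)$ is real, and hence lies in $\Z$. Finally, $\Delta(su)\equiv\tilde\Delta(su)$ and $x^{n_j}Y_C(u)\equiv1$ modulo $1-\omega$. This determines the sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Section~\ref{conn} gives all characters of $\tG^F$. By restriction, it gives the $\delta$-invariant irreducible characters of $\bG^F$, and the functions $\tilde\rho_\lambda$ and $\tilde\Delta$. The values of the $\Phi_w$ are given in \ref{phival}. Theorems~\ref{decomp} and~\ref{diff} then give every $\rho_\lambda^\omega$, for both choices of $\omega$, and \ref{triples}(a) gives the remaining irreducible characters of $\bG^F$. The adjoint and the simple groups are quotients of $\tG^F$ and $\bG^F$, respectively.
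\end{proof}

\begin{thebibliography}{99}

\bibitem{BeSp} W. M. Beynon and N. Spaltenstein, Green functions of finite Chevalley groups of type $E_n$ ($n=6,7,8$), J. Algebra 88 (1984), 584--614.

\bibitem{Bo1} C. Bonnaf\'e, Quasi-isolated elements in reductive groups, Comm. Algebra 33 (2005), 2315--2337.

\bibitem{Bo2} C. Bonnaf\'e, Sur les caract\`eres des groupes r\'eductifs finis \`a centre non connexe: applications aux groupes sp\'eciaux lin\'eaires et unitaires, Ast\'erisque 306 (2006).

\bibitem{BM} C. Bonnaf\'e and J. Michel, Computational proof of the Mackey formula for $q>2$, J. Algebra 327 (2011), 506--526.

\bibitem{Cot} S. Cotner, Base change and the Mackey formula in Deligne--Lusztig theory, arXiv:2609.22331.

\bibitem{DL} P. Deligne and G. Lusztig, Representations of reductive groups over finite fields, Ann. of Math. 103 (1976), 103--161.

\bibitem{DLM} F. Digne, G. Lehrer and J. Michel, The space of unipotently supported class functions on a finite reductive group, J. Algebra 260 (2003), 111--137.

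\bibitem{GRV} D. Gaitsgory, N. Rozenblyum and Y. Varshavsky, Applications of (higher) categorical trace II: Deligne--Lusztig theory, arXiv:2603.26957.

\bibitem{Ge1} M. Geck, On the computation of character values for finite Chevalley groups of exceptional type, arXiv:2105.00722.

\bibitem{Ge2} M. Geck, On the character tables of the finite reductive groups $E_6(q)_{\mathrm{ad}}$ and ${^2\!E}_6(q)_{\mathrm{ad}}$ (with an appendix by J. Hetz), arXiv:2403.02434.

\bibitem{GM} M. Geck and G. Malle, \emph{The character theory of finite groups of Lie type: a guided tour}, Cambridge Univ. Press, 2020.

\bibitem{He} J. Hetz, On the values of unipotent characters of finite Chevalley groups of type $E_6$ in characteristic~$3$, J. Algebra 536 (2019), 242--255.

\bibitem{Lue} F. L\"ubeck, Characters and Brauer trees of the covering group of ${^2\!E}_6(2)$, arXiv:1609.02392.

\bibitem{LS} F. L\"ubeck and T. Shoji, Generalized Green functions and unipotent classes for finite reductive groups, IV, arXiv:2408.16960.

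\bibitem{LuB} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Studies 107, Princeton Univ. Press, 1984.

\bibitem{LIC} G. Lusztig, Intersection cohomology complexes on a reductive group, Invent. Math. 75 (1984), 205--272.

\bibitem{LCS} G. Lusztig, Character sheaves I--V, Adv. Math. 56, 57 (1985), 59, 61 (1986).

\bibitem{L90} G. Lusztig, Green functions and character sheaves, Ann. of Math. 131 (1990), 355--408.

\bibitem{L92} G. Lusztig, Remarks on computing irreducible characters, J. Amer. Math. Soc. 5 (1992), 971--986.

\bibitem{L12} G. Lusztig, On the cleanness of cuspidal character sheaves, Mosc. Math. J. 12 (2012), 621--631.

\bibitem{L16} G. Lusztig, On the generalized Springer correspondence, arXiv:1608.02223.

\bibitem{LSp} G. Lusztig and N. Spaltenstein, On the generalized Springer correspondence for classical groups, Adv. Stud. Pure Math. 6 (1985), 289--316.

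\bibitem{Mal} G. Malle, Green functions for groups of types $E_6$ and $F_4$ in characteristic~$2$, Comm. Algebra 21 (1993), 747--798.

\bibitem{Miz} K. Mizuno, The conjugate classes of Chevalley groups of type $E_6$, J. Fac. Sci. Univ. Tokyo 24 (1977), 525--563.

\bibitem{Sh} T. Shoji, Character sheaves and almost characters of reductive groups, I, II, Adv. Math. 111 (1995), 244--313, 314--354.

\bibitem{Sp1} N. Spaltenstein, Caract\`eres unipotents de ${^3\!D}_4(\F_q)$, Comment. Math. Helv. 57 (1982), 676--691.

\bibitem{Sp2} N. Spaltenstein, On the generalized Springer correspondence for exceptional groups, Adv. Stud. Pure Math. 6 (1985), 317--338.

\bibitem{Tay} J. Taylor, On the Mackey formula for connected centre groups, J. Group Theory 21 (2018), 439--448.

\end{thebibliography}
\end{document}
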